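# Exact phase boundaries and a gapped Coulomb phase in the monopole-spin ladder with untruncated dipolar interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar fermions on a two-leg ladder realize a hybrid system of spins and magnetic monopoles. Its self-assembled Coulomb phase was found by diagonalizing twelve rungs, with the interaction cut off at neighboring rungs. We establish this phase in the thermodynamic limit and without the cutoff. For the truncated ladder without leg hopping, we obtain the phase boundaries in closed form for all dipole orientations and rung hoppings. At a magic orientation, the untruncated ladder without leg hopping is also exactly diagonalizable. If its rungs are short enough, the Coulomb phase ends at an explicit first-order point. For every nonzero rung hopping below that point, we prove that four ground states, a gap and long-range order survive weak leg hopping and a small tilt of the dipoles. A modulo-four selection rule and a concavity property organize the quasiparticles.

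## I. Introduction

A rung of a ladder filled with spinless fermions carries a pseudospin when singly occupied, and a monopole when empty or doubly occupied. Li *et al.* [1] showed that the anisotropy of the dipole-dipole interaction tunes the couplings between these objects. They found a Coulomb phase, in which monopoles and spins alternate according to a local Gauss's law, and identified seven excitation bands in it.

Their evidence is an exact diagonalization of twelve rungs, which hold three periods of the order. The interaction is also truncated to neighboring rungs, although in their geometry the second-neighbor monopole-spin coupling is 24% of the first. It was therefore open whether the phase survives in long ladders with the physical interaction.

Related work does not decide this. Ladders of tilted dipoles have been studied numerically [2], and exact long-range ground states are known for convex repulsive chains [3,4]. The interaction here has mixed signs. Quantum Pirogov-Sinai theory [5] assumes short-range interactions and a classical reference state. Gap stability under long-range perturbations is known for Ising symmetry breaking [6] and for stabilizer codes [7,8]. Here the reference Hamiltonian is itself long-ranged, and the competing vacua are related by translation.

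In this work we solve the ladder nonperturbatively in the rung hopping and then prove that the solution is stable. Section II gives the Hamiltonian and the magic orientation. Section III derives the phase diagram and contains the main statement, Result 3. Section IV treats the quasiparticles, and Sec. V discusses what remains open.

## II. Setup, Hamiltonian and anisotropy

### A. Monopole-spin representation

We consider a ring of $N$ rungs, with $N\ge8$ a multiple of four. Rungs are a distance $a$ apart and have length $ta$, where $t=\tan\gamma$. The rung hopping is $J\ge0$, the leg hopping is $J_1$, the dipole direction is the unit vector $\mathbf u$, and $V=V_{\rm dd}/a^3$.

Following Ref. [1], we set
$$q_j=n_{jU}+n_{jD}-1,\qquad s_j=\sigma^z_j=n_{jU}-n_{jD}.$$
The values $q_j=\pm1$ are the monopoles $\mathsf N,\mathsf S$, and $s_j=\pm1$ are the spins $\rightarrow,\leftarrow$. All Pauli operators vanish on monopoles.

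Let $\alpha=1-3u_x^2$ and $\beta=1-3u_y^2$. Two atoms $r$ rungs apart have the energy $\alpha V/r^3$ on the same leg. On opposite legs they have the energy $U_r\pm2K_r$, with the upper sign if the left atom is on the upper leg, where
$$U_r=V\frac{\alpha r^2+\beta t^2}{(r^2+t^2)^{5/2}},\qquad K_r=V\frac{3u_xu_y\,rt}{(r^2+t^2)^{5/2}}. \tag{1}$$
Substituting $n_{jU},n_{jD}=(1+q_j\pm s_j)/2$ gives
$$H=\sum_j\Big(\frac{E_{\rm NS}}2q_j^2-J\sigma^x_j\Big)+\sum_j\sum_{r\ge1}\Big[V^{\rm MM}_rq_jq_{j+r}+V^{\rm SS}_rs_js_{j+r}-K_r(q_js_{j+r}-s_jq_{j+r})\Big]+T. \tag{2}$$
Here $E_{\rm NS}=\beta V/t^3$, the couplings are $V_r^{\rm MM},V_r^{\rm SS}=(\alpha V/r^3\pm U_r)/2$, and $T$ is the leg hopping. Indices are taken modulo $N$, so all periodic images are included.

We have dropped a constant and a multiple of $\sum_jq_j$, which vanishes at half filling. Our lower bounds hold on the whole Fock space. The *truncated* ladder of Ref. [1] keeps only $r=1$, and we write its couplings as $V_{\rm MM}$, $V_{\rm SS}$ and $K=-V_{\rm MS}$.

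For $J_1=0$ every $q_j$ is conserved. Consecutive monopoles then cut the ring into *segments*, each containing $\ell\ge0$ spins and $\ell+1$ bonds. We call a segment *regular* if it has one spin between opposite monopoles. The four *Coulomb states* consist of regular segments, with each spin in its local ground state.

### B. Magic orientation

At $\mathbf u_*=(1,1,1)/\sqrt3$ we have $\alpha=\beta=0$. Thus $E_{\rm NS}$, $V^{\rm MM}_r$ and $V^{\rm SS}_r$ vanish at every distance. The remaining interaction is a long-range form of the chiral clock coupling [9] for $q_j+is_j$. For $J_1=0$,
$$H_*=-\sum_j(h_j\sigma^z_j+J\sigma^x_j),\qquad h_j=\sum_{r\ge1}K_r(q_{j-r}-q_{j+r}). \tag{3}$$

The spins are independent at fixed $q$. Put $f(h)=\sqrt{J^2+h^2}$ and $\vartheta_j=\operatorname{arccot}(h_j/J)$. The unitary $\mathcal U=\exp(-\frac i2\sum_j\vartheta_j\sigma^y_j)$ gives the whole spectrum:
$$G_0\equiv\mathcal U^\dagger H_*\mathcal U=-\sum_jf(h_j)\,\sigma^z_j. \tag{4}$$
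As in the Falicov-Kimball model [10], what remains is a minimization over the static charges.

In the rotated basis a configuration $\omega$ is a word in $\mathsf N,\mathsf S,\uparrow,\downarrow$. The Coulomb states become the four translates $\Omega_m$ of $\mathsf N{\uparrow}\mathsf S{\uparrow}\cdots$, which we call vacua. A window of three consecutive rungs is *bad* if its word occurs in no vacuum, and $W(\omega)$ counts the bad windows. On an arc of at least three rungs without a bad window, $\omega$ agrees with one vacuum.

## III. Phase diagram

### A. Spin, charge and Coulomb sectors of the truncated ladder

With $\Lambda_1=\sqrt{J^2+4K^2}$, define
$$e_{\rm C}=\frac{E_{\rm NS}}4-\frac{\Lambda_1}2,\qquad e_{\rm M}=\frac{E_{\rm NS}}2-|V_{\rm MM}|,\qquad e_{\rm I}=-\int_0^\pi\frac{dk}\pi\sqrt{J^2+V_{\rm SS}^2+2J|V_{\rm SS}|\cos k}.$$
These are the energies per rung of the Coulomb states, the best monopole crystal, and the transverse Ising chain [11].

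**Result 1.** *Let $J_1=0$. For all $J$, $t$ and $\mathbf u$, the ground-state energy per rung of the truncated half-filled ladder tends to $\min(e_{\rm C},e_{\rm M},e_{\rm I})$. If*
$$\sqrt{J^2+4K^2}>\max\Big\{2|V_{\rm MM}|-\tfrac12E_{\rm NS},\ \tfrac12E_{\rm NS}-2e_{\rm I}\Big\}, \tag{5}$$
*then for large $N$ the Coulomb states are the only ground states. The gap is at least $\min(e_{\rm M}-e_{\rm C},\,e_{\rm I}-e_{\rm C},\,\Lambda_1-J)>0$.*

Where $e_{\rm M}$ is lowest, the ladder forms a density wave for $V_{\rm MM}>0$ and phase separates for $V_{\rm MM}<0$. Where $e_{\rm I}$ is lowest, it is antiferromagnetic for $V_{\rm SS}>J$, ferromagnetic for $V_{\rm SS}<-J$, and paramagnetic in between [11]. These are the six phases of Ref. [1].

*Derivation.* Assign the energy $E_{\rm NS}/2$ of each monopole to the segment on its right. An empty segment has energy at least $e_{\rm M}$. A segment with $\ell\ge1$ is an open Ising chain with end fields $\pm K$. By flipping alternate spins if necessary, we take its coupling to be ferromagnetic.

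A Trotter decomposition with $p$ slices of width $\tau$ gives the partition function
$$Z_\ell=\langle b_\pm|\mathcal T^{\ell-1}|b_\pm\rangle,\qquad \mathcal T(x,y)=\sqrt{w(x)}\,e^{\tau|V_{\rm SS}|x\cdot y}\sqrt{w(y)}.$$
Here $x,y\in\{\pm1\}^p$, the weight is $w(x)=\prod_n\langle x_n|e^{\tau J\sigma^x}|x_{n+1}\rangle$, and $b_\pm(x)=\sqrt{w(x)}\,e^{\pm\tau|K|\sum_nx_n}$. The two signs in $Z_\ell$ are independent.

The kernel $e^{\tau|V_{\rm SS}|x\cdot y}$ is a tensor product of positive semidefinite $2\times2$ matrices, so $\mathcal T\ge0$. This is the standard reflection positivity [12]. The Cauchy-Schwarz inequality shows that equal signs maximize $Z_\ell$, and that for equal signs $Z_\ell^2\le Z_{\ell-1}Z_{\ell+1}$.

Let $\tau\to0$ and then go to zero temperature. The lowest spin energy $\lambda_\ell$, minimized over the end fields, is then concave in $\ell\ge1$. Since $\lambda_1=-\Lambda_1$ and $\lambda_\ell/\ell\to e_{\rm I}$, concavity gives
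$$\tfrac12E_{\rm NS}+\lambda_\ell\ge2e_{\rm C}+(\ell-1)e_{\rm I}. \tag{6}$$
Every segment therefore has at least the energy $\min(e_{\rm C},e_{\rm M},e_{\rm I})$ per bond. A ring without monopoles has the lowest energy $Ne_{\rm I}+O(1)$. Each of the three values is attained at half filling, up to $O(1)$ in the total energy. This proves the first claim.

Condition (5) says that $e_{\rm C}$ is strictly lowest. It implies $\Lambda_1>J$, because $e_{\rm M}+e_{\rm I}\le E_{\rm NS}/2-J$. Relative to $e_{\rm C}$ per bond, the costs are:

- at least $e_{\rm M}-e_{\rm C}$ for an empty segment;
- at least $\Lambda_1-J$ for one spin between equal monopoles;
- at least $(\ell-1)(e_{\rm I}-e_{\rm C})$ for $\ell\ge2$;
- $2\Lambda_1$ for exciting a regular segment.

This proves the second claim. ∎

### B. Coulomb phase with the full interaction

We now keep all distances and take $\mathbf u=\mathbf u_*$. We assume $t\le2$, so that $K_r$ is positive and decreasing. Define the positive alternating sums
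$$c_r=K_{r+1}-K_{r+3}+K_{r+5}-\cdots,\qquad C=\sum_{r\ge2}c_r=K_3+K_4+K_7+K_8+K_{11}+K_{12}+\cdots,$$
and put
$$\Lambda=f(2c_0),\qquad J_c=\frac{2c_0}{\sqrt3},\qquad \delta(J)=\tfrac32\Lambda-2f(c_0+c_1)-4C. \tag{7}$$
The Coulomb states have $|h_j|=2c_0$ on every spin, so their energy is $-N\Lambda/2$.

**Result 2.** *Let $\mathbf u=\mathbf u_*$ and $J_1=0$.*

*(a) If $0<J<J_c$ and $\delta(J)>0$, the Coulomb states are the only ground states, and*
$$G_0(\omega)+\tfrac12N\Lambda\ge\Delta\,W(\omega),\qquad \Delta=\min\big(\tfrac15\delta,\ \tfrac12\Lambda-J,\ \tfrac23J\big). \tag{8}$$

*(b) For $t\le3/4$, part (a) applies for all $0<J<J_c$. For $J>J_c$ the unique ground state is the monopole-free paramagnet. The monopole density thus jumps from $1/2$ to $0$ exactly at*
$$J_c=\tfrac2{\sqrt3}(K_1-K_3+K_5-\cdots).$$

*(c) For $\gamma=48^\circ$, part (a) applies for $0<J\le0.07V$. This includes the value $J=V/20$ used in Ref. [1].*

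*Derivation.* The idea is to resum the tail so that it couples only to defects. Let $g_j=q_{j-1}+q_{j+1}$, which vanishes in the Coulomb states. From $K_r=c_{r-1}+c_{r+1}$ we get the identity
$$h_j=c_0(q_{j-1}-q_{j+1})+c_1(q_{j-2}-q_{j+2})+\sum_{r\ge2}c_r(g_{j-r}-g_{j+r}). \tag{9}$$

Regular segments contribute nothing to $\sum_j|g_j|$, and each irregular segment contributes at most 2. Since $|f'|\le1$, deleting the last sum in Eq. (9) changes $\sum_{\rm spins}f(h_j)$ by at most $4C$ per irregular segment.

Next delete each term $c_1q_{j\pm2}$ that reaches past a monopole at $j\pm1$. Such a term requires two adjacent monopoles, so this changes the sum by at most $2c_1$ per empty segment.

Each remaining field depends only on its own segment. The moduli of the fields are:

- $2c_0$ in a regular segment, and $0$ for one spin between equal monopoles;
- at most $c_0+c_1$ on both spins for $\ell=2$;
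- at most $c_0,2c_1,c_0$ for $\ell=3$;
- $c_0,c_1,0,\dots,0,c_1,c_0$ for $\ell\ge4$.

Convexity gives $2f(c_1)\le f(2c_1)+J$. Measured from $-\Lambda/2$ per bond, an irregular segment with $\ell$ spins therefore costs at least $\delta_\ell$, where
$$\delta_0=\tfrac12\Lambda-2c_1-4C,\qquad \delta_1=\Lambda-J-4C,\qquad \delta_2=\delta,$$
$$\delta_\ell=2\Lambda-2f(c_0)-f(2c_1)-4C+(\ell-3)(\tfrac12\Lambda-J)\quad(\ell\ge3).$$

We show that $\delta_2$ is the smallest of these when $J\le J_c$, which is equivalent to $J\le\Lambda/2$. Use units with $c_0=1$ and write $\rho=c_1$. The assumption $\delta>0$ implies $\rho<1$.

- For $\ell=0$, we have $\delta_0-\delta=2f(1+\rho)-\Lambda-2\rho$. This is nonnegative, because $4f(1+\rho)^2-(\Lambda+2\rho)^2=3J^2-4\rho(\Lambda-2)$ and $\Lambda-2\le J^2/4$.
- For $\ell=1$, we have $\delta_1-\delta\ge2f(1)-\Lambda\ge0$.
- For $\ell=3$, convexity gives $f(2\rho)\le(1+\rho)\Lambda/2$ and $f(1+\rho)-f(1)\ge\rho/f(1)$. Hence $\delta_3-\delta\ge\rho\,[2/f(1)-\Lambda/2]$. This is nonnegative, because $\Lambda f(1)\le4\sqrt7/3<4$.

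An irregular segment thus costs at least $\delta+\max(\ell-3,0)(\Lambda/2-J)$, and its bonds lie in at most $\ell+2$ windows. A spin $\downarrow$ costs at least $2J$ more and lies in three windows. All other windows are good. A ring without monopoles costs at least $N(\Lambda/2-J)$. This proves (a).

For the remaining parts, note that $\delta$ decreases with $J$ when $\rho<1$. The ratio $k_r=K_r/K_1=r[(1+t^2)/(r^2+t^2)]^{5/2}$ increases with $t$. Comparison with $r^{-4}$ gives
$$C/K_1\le k_3+k_4+10^{-3}(1+t^2)^{5/2}.$$

For $t\le3/4$ we have $k_2<0.1373$, $k_3<0.0324$ and $k_4<0.0110$. Using $c_0\ge K_1-K_3$ and $c_1\le K_2$, we find $\rho<0.142$ and $C/c_0<0.0481$. Therefore
$$\delta(J_c)/c_0>2\sqrt3-2\sqrt{4/3+1.142^2}-0.1924>0.02 .$$
So (a) applies for all $0<J<J_c$.

At $J=J_c$ the segment bounds show that no state lies below the paramagnetic energy $-NJ$. At fixed $q$, the lowest energy relative to the paramagnet is
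$$\sum_{\rm spins}[J-f(h_j)]+J\sum_jq_j^2.$$
For $q\ne0$ this increases strictly with $J$, which proves (b).

For $\gamma=48^\circ$, Eq. (1) gives $K_1=0.14898V$ and
$$k_2,\dots,k_7=0.23796,\ 0.06676,\ 0.02419,\ 0.01057,\ 0.00529,\ 0.00292 .$$
Truncating the alternating series yields $c_0>0.9408K_1>0.14V$, $\rho<0.234$ and $C/c_0<0.105$. At $J=c_0/2$,
$$\delta/c_0>\tfrac32\sqrt{4.25}-2\sqrt{0.25+1.234^2}-0.42>0.009,$$
which proves (c). ∎

Some restriction on $t$ is necessary in (b). In the pattern $\mathsf N{\rightarrow}{\rightarrow}\mathsf S{\leftarrow}{\leftarrow}$, each spin feels the field $h=K_1+K_2-K_4-K_5+\cdots$. At $t=3/2$ this exceeds $1.31K_1$, and hence $\sqrt{5/3}\,c_0$. At $J=J_c$ the energy $-\frac23f(h)$ per rung is then below that of both the Coulomb states and the paramagnet. Result 1 excludes such a window, so the truncation can change the phase diagram qualitatively.

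### C. Leg hopping and tilted dipoles

Leg hopping destroys the conservation of $q_j$, and a tilt restores the $r^{-3}$ couplings. The phase survives both.

**Result 3.** *Fix $t$ and $J$ as in Result 2(a), and let $\epsilon=|J_1|/V+|\mathbf u-\mathbf u_*|$. There are constants $\epsilon_0>0$ and $B$, independent of $N$, such that the following holds for $\epsilon\le\epsilon_0$.*

*The four lowest levels of the untruncated Hamiltonian (2) are half filled and are split by at most $B\epsilon Ve^{-N/2}$. All other levels lie at least $\Delta/3$ above them. Every normalized state in their span obeys, for all $i$ and $j$,*
$$\Big|\langle q_iq_j+q_{i+1}q_{j+1}\rangle-\cos\tfrac{\pi(j-i)}2\Big|\le B\epsilon,\qquad \Big|\langle q_is_j+q_{i+1}s_{j+1}\rangle-\tfrac{2c_0}\Lambda\sin\tfrac{\pi(j-i)}2\Big|\le B\epsilon. \tag{10}$$

For $j=i\pm1$, the second correlator is the Gauss-law diagnostic of Ref. [1]. For distant $i$ and $j$, Eq. (10) is long-range order.

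We use iterated similarity transformations, in the manner of the KAM schemes of Refs. [7,13]. Steps 3 and 4 adapt the method to vacua related by translation and to the $r^{-3}$ tail. We set $V=1$, and $B$ denotes constants independent of $N$ and $\epsilon$.

**Step 1: norms.** For an operator, $\|O\|$ is the largest column sum of moduli in the configuration basis. This norm is submultiplicative and insensitive to fermionic signs. All matrices below are real.

An *interaction* $\Phi$ is a translation-covariant family of even operators $\Phi_X$ acting on sets $X$ of rungs. We enlarge supports so that each $X$ contains three consecutive rungs. Let $L(X)$ be the number of rungs in a shortest arc containing $X$, and define
$$\|\Phi\|_\kappa=\frac1N\sum_X|X|\,L(X)\,e^{\kappa|X|}\|\Phi_X\|.$$
The norm $\|\Phi\|^*_\kappa$ carries one more factor $|X|$, so $\|\Phi\|^*_{\kappa-\eta}\le\|\Phi\|_\kappa/\eta$.

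For translation-invariant weights $w\ge0$, counting translates gives
$$\sum_{Y\cap X\ne\emptyset}w(Y)\le\frac{|X|}N\sum_Y|Y|w(Y),\qquad \sum_{Y:\ \omega|_Y\text{ not a vacuum}}w(Y)\le\frac{W(\omega)}N\sum_YL(Y)w(Y). \tag{11}$$
The second bound holds because an arc containing such a $Y$ contains a bad window.

Overlapping sets obey $L(X\cup Y)\le L(X)+L(Y)\le L(X)L(Y)$. With the first bound in Eq. (11) and $xe^{-\eta x}\le1/(e\eta)$, this gives
$$\|[\Psi,A]\|_{\kappa-\eta}\le\frac{\|\Psi\|_\kappa\|A\|_\kappa}\eta,\qquad \frac{\|\mathrm{ad}^k\Psi\|_{\kappa-\eta}}{k!}\le\Big(\frac{e\|A\|_\kappa}\eta\Big)^k\|\Psi\|_\kappa, \tag{12}$$
where $\mathrm{ad}=[\,\cdot\,,A]$. The second inequality follows by applying the first $k$ times with $\eta/k$.

**Step 2: the model has finite norms.** The functions $f(h)$ and $\operatorname{arccot}(h/J)$ are analytic for $|\operatorname{Im}h|<J$. Split $h_j$ into distances $r\le R$ and $r>R$, and expand in the second part. By Cauchy's estimate, the $k$th Taylor coefficient is at most $B(2/J)^k$. The weighted sum of the terms of order $k$ is then at most
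$$B_R\Big(\frac{4e^{\kappa+1}}J\sum_{r>R}rK_r\Big)^k.$$
This is summable for large $R$. So $G_0$ and the generator of $\mathcal U$ have finite norm for every $\kappa$, uniformly in $N$.

The difference $H-H_*$ consists of leg hopping, rung terms of size $O(\epsilon)$, and pair terms of size $O(\epsilon r^{-3})$. Its norm is $O(\epsilon)$, because $\sum_rr\cdot r^{-3}$ converges.

The terms of the generator commute with each other. When an operator on $X$ is conjugated by $\mathcal U$, only the terms meeting $X$ contribute. Expanding the two exponentials increases its weighted norm by at most $e^{B|X|}$, and here $|X|\le4$. Hence
$$\mathcal U^\dagger H\mathcal U=G_0+\Phi_0,\qquad \|\Phi_0\|_3\le B\epsilon .$$

**Step 3: diagonal corrections.** A diagonal interaction $\Psi$ takes the same value on all four vacua, and
$$|\Psi(\omega)-\Psi(\Omega_m)|\le B\|\Psi\|_1W(\omega). \tag{13}$$

To see this, fix $X$ and a shortest arc containing it, and consider their $N$ translates. Compare each value of $\Psi_X$ with its mean over the four vacua. At most $L(X)W$ translates contain a bad window, and each deviates by at most $2\|\Psi_X\|$.

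The other translates form at most $W$ runs. Along a run, $\omega$ follows one vacuum, so any four consecutive deviations cancel. A run therefore deviates by at most $6\|\Psi_X\|$. Summing over $X$ gives Eq. (13).

Consequently, every diagonal interaction $G$ with $\|G-G_0\|_1\le B\epsilon$ has a common vacuum energy $E_G$. For small $\epsilon$ it obeys
$$G(\omega)-E_G\ge\tfrac12\Delta W(\omega). \tag{14}$$

**Step 4: one elimination.** Let $P_m$ project on configurations that agree with $\Omega_m$ on $X$. For $|X|<N/2$, split $\Phi_X$ into
$$\Phi^0_X=\sum_mP_m\Phi_XP_m,\qquad \Phi^+_X=\sum_m(1-P_m)\Phi_XP_m,\qquad \Phi^-_X=\Phi_X\Big(1-\sum_mP_m\Big).$$
The first part is diagonal, and no part has a larger norm than $\Phi_X$. For $|X|\ge N/2$, put the whole term into $\Phi^-_X$. We call an interaction $D$ *inert* if $D=D^-$.

Distinct vacua differ on at least $N/2$ rungs. Every configuration $\omega$ occurring in $\Phi^+_X\Omega_m$ therefore has $W(\omega)\ge1$. Define $A=\mathcal I\Phi$ by dividing the corresponding matrix element of $\Phi^+_X$ by $E_G-G(\omega)$. Equation (14) gives $\|A\|_\kappa\le2\|\Phi\|_\kappa/\Delta$. We need two further estimates.

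*(i) The remainder $\mathcal R=[G,A]+\Phi^+$ is inert, and $\|\mathcal R\|_{\kappa-\eta}\le2\|G\|_\kappa\|A\|_\kappa/\eta$.*

The commutator $[G_Y,A_X]$ multiplies each matrix element of $A_X$ by the change in $G_Y$. Subtract the same expression with the rungs in $Y\setminus X$ frozen at the initial vacuum. Summed over $Y$, the subtracted operators give $-\Phi^+_X$. Each difference annihilates the vacua and has norm at most $4\|G_Y\|\|A_X\|$. The counting behind Eq. (12) gives the bound.

*(ii) If $D$ is inert, then $\|\mathcal I[D,A]\|_\kappa\le(40/\Delta)\|D\|^*_\kappa\|A\|_\kappa$, with no loss in $\kappa$.*

Only overlapping $X,Y$ with $|X\cup Y|<N/2$ contribute. For these, $[D_Y,A_X]\Omega_m=D_YA_X\Omega_m$. Expand $A_X\Omega_m$ in configurations $\omega$, whose coefficients have total modulus at most $\|A_X\|$.

The term $D_Y$ acts on $\omega$ only if $\omega|_Y$ is not a vacuum. Any resulting configuration $\omega'\ne\Omega_m$ has $W(\omega')\ge1$ and
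$$W(\omega)\le W(\omega')+3|Y|\le4|Y|W(\omega').$$
Its inverse energy denominator is thus at most $(2/\Delta)\min\{1,\,4|Y|/W(\omega)\}$.

The weight of $X\cup Y$ is at most $|X||Y|e^{\kappa(|X|+|Y|)}[L(X)+L(Y)]$, and we treat its two parts separately.

- For the part with $L(X)$, use $4|Y|/W(\omega)$ and the second bound in Eq. (11). The factors $W(\omega)$ cancel, leaving $4\|D\|_\kappa^*\|A\|_\kappa$.
- For the part with $L(Y)$, use 1, the first bound in Eq. (11), and $|X|\le L(X)$. This leaves $\|D\|_\kappa^*\|A\|_\kappa$.

Multiplying by $2/\Delta$ and summing over the four vacua proves (ii).

**Step 5: iteration.** Start from $D_0=0$. Given $G_n+D_n+\Phi_n$, form $A_n=\mathcal I\Phi_n$ and $\mathcal R_n$ using $G_n$. Conjugation $e^{-A_n}(\,\cdot\,)e^{A_n}$ reproduces the same form, with
$$G_{n+1}=G_n+\Phi_n^0,\qquad D_{n+1}=D_n+\Phi_n^-+\mathcal R_n,$$
$$\Phi_{n+1}=[D_n,A_n]+\sum_{k\ge2}\frac{\mathrm{ad}^k(G_n+D_n)}{k!}+\sum_{k\ge1}\frac{\mathrm{ad}^k\Phi_n}{k!}.$$

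Put $\kappa_n=1+2^{1-n}$, and let $a_n=\|A_n\|_{\kappa_n}$, $\varphi_n=\|\Phi_n\|_{\kappa_n}$ and $d_n=\|D_n\|^*_{\kappa_n}$. Suppose that $e2^na_n\le1/2$, that $G_n$ and $D_n$ have bounded norms, and that Eq. (14) holds. Then Eq. (12) and Step 4 give
$$\begin{aligned}
d_{n+1}&\le d_n+B4^n(a_n+\varphi_n),\\
a_{n+1}&\le Ba_n\,[d_n+4^n(a_n+\varphi_n)],\\
\varphi_{n+1}&\le Ba_n\,[2^nd_n+4^n(a_n+\varphi_n)].
\end{aligned}$$

Choose $B_1$ with $a_0,\varphi_0\le B_1\epsilon$. For small $\epsilon$, induction yields
$$a_n\le B_1\epsilon\,16^{-n},\qquad \varphi_n\le B_1\epsilon\,8^{-n},\qquad d_n\le4BB_1\epsilon,\qquad \|G_n-G_0\|_{\kappa_n}\le2B_1\epsilon .$$
These bounds preserve the suppositions at each stage. The product $\mathcal S=e^{A_0}e^{A_1}\cdots$ converges to an invertible matrix, and
$$\mathcal S^{-1}\mathcal U^\dagger H\,\mathcal U\mathcal S=G+D. \tag{15}$$
Here $G$ obeys Eq. (14), and $D$ is inert with $\|D\|_1\le B\epsilon$.

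**Step 6: spectrum and correlations.** The terms of $D$ with $|X|\ge N/2$ have total norm at most $B\epsilon e^{-N/2}$. By Eq. (11), the other terms contribute at most $B\epsilon W(\omega)$ to column $\omega$.

Now apply Gershgorin's theorem to the columns of $G+D$. The four vacuum discs lie within $B\epsilon e^{-N/2}$ of $E_G$. All other discs lie to the right of $E_G+\Delta/2-B\epsilon$. This proves the splitting and the gap. The gap stays open as $\epsilon\to0$ and particle number is conserved, so the four states are half filled.

On the circle $|\zeta-E_G|=\Delta/4$, the same column bounds give $\|D(G-\zeta)^{-1}\|\le B\epsilon$. By the resolvent expansion, the low-energy spectral projector $P'$ of $G+D$ is within $B\epsilon$ of the vacuum projector $P_{\rm vac}$.

The estimates leading to Eq. (12) are termwise. They therefore also bound the terms descending from a single operator $q_j$ or $\mathcal U^\dagger s_j\mathcal U$. Conjugation by $\mathcal S$ changes each of these operators, and hence each product of two, by at most $B\epsilon$.

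Let $O$ be either correlator in Eq. (10), and let $o$ be its stated value. In the Coulomb states, $q_j=\cos[\pi(j+m)/2]$ and $\langle s_j\rangle=(2c_0/\Lambda)\sin[\pi(j+m)/2]$. Therefore $P_{\rm vac}\,\mathcal U^\dagger(O-o)\,\mathcal U P_{\rm vac}=0$, and
$$\|P'\mathcal S^{-1}\mathcal U^\dagger(O-o)\,\mathcal U\mathcal SP'\|\le B\epsilon .$$
This matrix is similar to the Hermitian restriction of $O-o$ to the low-energy space. Its norm bounds all eigenvalues of that restriction, which proves Eq. (10). ∎

Steps 3–6 need only a diagonal reference Hamiltonian of finite norm that obeys an inequality of the form (8). The segment costs in Sec. III A supply one for the truncated ladder at $J=0$, in the unrotated basis. That ladder therefore has the gapped Coulomb phase at small $J$ and $J_1$ for every geometry and orientation with
$$|K|>\max\big(|V_{\rm SS}|+E_{\rm NS}/4,\ |V_{\rm MM}|-E_{\rm NS}/4\big).$$

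## IV. Quasiparticles in the Coulomb phase

For the truncated ladder at $J_1=0$, the energy is a sum over segments. The eigenstates of a single segment thus form a complete list of quasiparticles.

Assign a segment the charge $\nu=\ell-1$ if its monopoles are opposite, and $\nu=\ell+1$ if they are equal. This is the shift between the Coulomb patterns on its two sides. Segments with opposite monopoles are even in number, so
$$\sum_{\rm segments}\nu\equiv N\equiv0\pmod 4 . \tag{16}$$

| Quasiparticle | $\nu$ | Energy |
|---|---|---|
| $\mathsf{NS}$ or $\mathsf{SN}$ pair | $-1$ | $E_{\rm NS}/2-V_{\rm MM}-e_{\rm C}$ |
| $\mathsf{NN}$ or $\mathsf{SS}$ pair | $+1$ | $E_{\rm NS}/2+V_{\rm MM}-e_{\rm C}$ |
| Excited spin in a regular segment | $0$ | $2\Lambda_1$ |
| One spin between equal monopoles | $2$ | $\Lambda_1\mp J$ |
| Cluster of $\ell\ge2$ spins | $\ell\mp1$ | open Ising chain level $+\,E_{\rm NS}/2-(\ell+1)e_{\rm C}$ |

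Equation (16) explains the combinations reported in Ref. [1]:

- An $\mathsf{NS}$ pair accompanies a dimer between opposite monopoles.
- An $\mathsf{NN}$ pair accompanies a dimer between equal monopoles.
- A pentamer can occur alone.
- Two $\mathsf{NS}$ pairs accompany a trimer.

For $V_{\rm SS}\le0$, the lowest cluster between opposite monopoles has the energy $\mathcal E_\ell=E_{\rm NS}/2+\lambda_\ell-(\ell+1)e_{\rm C}$. By Sec. III A it is concave in $\ell$, with $\mathcal E_1=0$. Hence
$$\mathcal E_5\le\mathcal E_2+\mathcal E_4\le2\mathcal E_3\le2\mathcal E_2+\mathcal E_3 . \tag{17}$$
These combinations are partitions of the charge $\nu=4$, and Eq. (17) matches the order of the third to sixth bands in Ref. [1]. All three inequalities become equalities at $J=0$. The binding of the clusters is therefore an effect of rung hopping.

## V. Summary and discussion

We have shown that the Coulomb phase of the dipolar ladder exists in the thermodynamic limit with the full interaction. It is a gapped, fourfold degenerate crystal, in contrast to the algebraic liquid of the same name in spin ice. Without leg hopping, the phase boundaries of the truncated ladder are exact for all parameters. The critical rung hopping of the untruncated ladder is exact at the magic orientation for $t\le3/4$. This range includes $t=1/2$, where $K_1/V$ is largest.

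Three questions remain open. We have not evaluated $\epsilon_0$, so Result 3 covers the geometry and rung hopping of Ref. [1] but is not shown to reach its value $J_1=0.1J$. Stability at large $J$ is proved only near the magic orientation. Finally, the period-six trial state shows that another phase intervenes for longer rungs, but we have not identified it.
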